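\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\Pr}{\operatorname{\mathbb{P}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\title[Unlabeled Regular Graphs]{Enumeration and Symmetries of Unlabeled
Regular Graphs of Every Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of unlabeled $d$-regular graphs on $n$ vertices is determined
asymptotically in the whole range $3\le d\le n-4$. Earlier formulas required
the degree of the graph, or of its complement, to be of smaller order
than~$\sqrt n$. The proportion of these graphs that have a nontrivial
automorphism also has an explicit asymptotic form, uniform in the degree. For
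$3\le d<n/2$, the moment of fixed order $\alpha$ of the number of
automorphisms of a random labeled $d$-regular graph tends to~$1$ exactly when
$\alpha<\binom d2$. Unlabeled regular graphs of unbounded degree can be
generated exactly uniformly in expected polynomial time. The proofs rest on a
comparison with the binomial random graph, at a cost that depends only on the
degree and on the number of vertices moved.
\end{abstract}

\maketitle

\section{Introduction}

A chemist who lists the saturated hydrocarbons $(\mathrm{CH})_n$ draws graphs
in which every vertex has three neighbors, and does not number the atoms. The
objects of interest are \emph{unlabeled} regular graphs, that is, isomorphism
classes. Counting methods, on the other hand, work best when the vertices
carry labels, and the passage from one count to the other is governed by
symmetries.

All our graphs are simple. For $dn$ even, let $\cR_{n,d}$ be the set of
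$d$-regular graphs on $\{1,\dots,n\}$, let $L=L(n,d)$ be its cardinality, and
let $U=U(n,d)$ be the number of its isomorphism classes. A graph $G$ has
$n!/|\Aut G|$ labelings. Hence, for $G$ uniform in $\cR_{n,d}$,
\begin{equation}\label{burnside}
U=\frac{L}{n!}\,\E|\Aut G|.
\end{equation}
For example, the cubic graphs on six vertices are $K_{3,3}$, with 72
automorphisms and 10 labelings, and the prism, with 12 automorphisms and 60
labelings. Here $L=70$, and \eqref{burnside} reads
$2=\frac{7}{72}\cdot\frac{144}{7}$.

The labeled problem is solved. After the work of Bender and
Canfield~\cite{BC} on bounded degrees, McKay and Wormald treated the
sparse~\cite{MW91} and the dense~\cite{MW90} ranges, and Liebenau and
Wormald~\cite{LW} closed the gap between them. Write $g(\bx)$ for the number
of graphs with degree sequence~$\bx$. We need the following special case of
the formula that was conjectured in~\cite{MW90} and proved in~\cite{LW}.

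\begin{proposition}\label{labeled}
Let $\bx\in\{0,\dots,N-1\}^N$ have even sum, entries that differ by at
most~$2$, and mean $\bar x\in[1,N-2]$. Set $\mu=\bar x/(N-1)$ and
$\gamma=(N-1)^{-2}\sum_i(x_i-\bar x)^2$. Then, uniformly as $N\to\infty$,
\[
g(\bx)\sim\sqrt2\,\exp\left(\frac14-\frac{\gamma^2}{4\mu^2(1-\mu)^2}\right)
\left(\mu^\mu(1-\mu)^{1-\mu}\right)^{\binom N2}
\prod_{i=1}^N\binom{N-1}{x_i}.
\]
\end{proposition}

When $d\le2$ or $d\ge n-3$, every graph of $\cR_{n,d}$ (with $n\ge2$) has a
nontrivial automorphism, so that $U\ge 2L/n!$. All other degrees fall under
the following question.

\begin{quote}\em
{\bf Question.} What is the asymptotic number of unlabeled $d$-regular graphs
on $n$ vertices? Is it $L(n,d)/n!$ whenever $3\le d\le n-4$?
\end{quote}

\noindent
For graphs with a given number of edges, the corresponding question was
settled by Wright~\cite{Wright}. For regular graphs, Bollob\'as~\cite{Bol}
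gave a positive answer in 1982 when $d$ is fixed. McKay and
Wormald~\cite{MW84,MW91} extended it to growing degrees, in a range that does
not go beyond $d=o(\sqrt n)$. Kim, Sudakov and Vu~\cite{KSV} then completed
the proof that almost all \emph{labeled} $d$-regular graphs are asymmetric
for $3\le d\le n-4$. That statement does not control the mean
in~\eqref{burnside}, since a graph of $\cR_{n,d}$ can have as many as
$n^{(1-o(1))n}$ automorphisms. Indeed, we shall see that rare graphs do
dominate the higher moments.

We first compare the edges that meet a given set of vertices with independent
edges (Section~\ref{comp-sec}). Summing over permutations
(Section~\ref{sum-sec}), we answer the question positively for all degrees in
Theorem~\ref{thm1}, which also gives the first correction to $L/n!$. In
Section~\ref{mom-sec}, we count the regular graphs that do have symmetries
(Theorem~\ref{thm2}) and determine which moments of $|\Aut G|$ stay bounded
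(Theorem~\ref{thm3}). In Section~\ref{gen-sec}, the same estimates yield an
exactly uniform generator (Theorem~\ref{thm4}).

\section{Enumeration: a Comparison Argument}\label{comp-sec}

\subsection{Automorphisms and their supports}
A graph and its complement have the same automorphisms. Unless the contrary
is stated, we therefore assume that
\[
3\le d\le\frac{n-1}{2},\qquad dn\text{ is even},\qquad n\text{ is large}.
\]
Estimates are uniform in $d$, except where $d$ is said to be fixed. Set
\[
\lambda=\frac d{n-1},\qquad B=\binom{n-1}{d},\qquad
b=B\lambda^d(1-\lambda)^{n-1-d}.
\]
The number $b$ is the probability that a binomial variable equals its mean,
and the usual Stirling bounds give $1/(3\sqrt d)\le b\le1$.

The \emph{support} of a permutation is the set of points that it moves. Let
$A_s$ be the expected number of automorphisms of $G$ whose support has
size~$s$, so that
\begin{equation}\label{As}
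\E|\Aut G|=1+\sum_{s\ge2}A_s .
\end{equation}
For a set $S$ of vertices, let $G_S$ be the set of edges of $G$ that
meet~$S$. A permutation $\sigma$ with support $S$ is an automorphism of $G$
if and only if it preserves~$G_S$. Thus
\begin{equation}\label{sumH}
\Pr(\sigma\in\Aut G)=\sum_H\Pr(G_S=H),
\end{equation}
where $H$ ranges over the $\sigma$-invariant sets of pairs meeting $S$ in
which every vertex of $S$ has degree~$d$.

\subsection{Comparison with independent edges}
Let $H$ be a set of pairs meeting $S$. For each pair $e$ meeting $S$, put
$p_e=\lambda$ if $e\in H$ and $p_e=1-\lambda$ otherwise. Then
\[
P(H):=\prod_{e\cap S\ne\emptyset}p_e
\]
is the probability that $H$ is the set of edges meeting $S$ in the binomial
random graph of density~$\lambda$.

A familiar way of transferring bounds from the binomial model is to divide by
the probability that the binomial graph is regular; see, for instance,
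\cite{KSVW}. This loses a factor of about $b^{-n}$, which is too much for
small supports. The point of the next lemma is that the loss can be confined
to the vertices of~$S$.

\begin{lemma}\label{compare}
For every set $S$ of $s\ge1$ vertices and every set $H$ of pairs meeting~$S$,
\[
\Pr(G_S=H)\le(9d)^{2s}\,P(H).
\]
\end{lemma}

\begin{proof}
We may assume that the left side is nonzero. Set $N=n-s$, and let $\bx$ be
the sequence of residual degrees $d-\deg_H(v)$, for $v\notin S$. Write
$\pi_N(\bx)$ for the probability that the binomial graph of density $\lambda$
on $N$ vertices has degree sequence~$\bx$. All graphs of $\cR_{n,d}$ are
equally likely in the binomial model, so
\[
\Pr(G_S=H)=P(H)\,\frac{\pi_N(\bx)}{\pi_n(d,\dots,d)}.
\]
By Proposition~\ref{labeled}, the denominator is asymptotic to
$\sqrt2e^{1/4}b^n$, hence is at least~$b^n$. If $s>n/4$, the fraction is at
most $b^{-4s}\le(9d)^{2s}$, as required.

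Assume now that $s\le n/4$, so that $s/N\le1/3$. At most $sd$ edges and at
most $s(n-1-d)$ non-edges leave~$S$. Therefore
\begin{equation}\label{means}
\bar x\ge d\left(1-\frac sN\right),\qquad
N-1-\bar x\ge(n-1-d)\left(1-\frac sN\right),
\end{equation}
and both quantities are at least~$2$.

We use the standard fact that balancing a degree sequence does not
decrease~$g$. To see it, suppose that $x_i\ge x_j+2$. Fix the set of vertices,
other than $i$ and~$j$, that are adjacent to exactly one of $i,j$, and fix
all of the graph except the edges from this set to $\{i,j\}$. There remain
$\binom{k+l}{k}$ choices, for some $k,l$ with $k-l=x_i-x_j$. Moving one unit
from $x_i$ to $x_j$ replaces this number by
$\binom{k+l}{k-1}\ge\binom{k+l}{k}$.

Hence $\pi_N(\bx)\le\pi_N(\by)$, where $\by$ has the same sum as $\bx$ and
entries that differ by at most~$1$. Set $\mu=\bar x/(N-1)$. We have
$\lambda^\mu(1-\lambda)^{1-\mu}\le\mu^\mu(1-\mu)^{1-\mu}$ and
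$\sqrt2e^{1/4}<2$, so Proposition~\ref{labeled} gives
\[
\pi_N(\by)\le2\left(\mu^{\bar x}(1-\mu)^{N-1-\bar x}\right)^N
\prod_i\binom{N-1}{y_i}\le 2e^{N\varphi(N-1,\bar x)}.
\]
The second inequality uses the log-concavity of $x\mapsto\binom{N-1}{x}$ for
real $x\in[0,N-1]$, and the notation
\[
\varphi(k,x)=h(k)-h(x)-h(k-x),\qquad h(x)=\log\Gamma(x+1)-x\log x+x.
\]
The logarithmic derivative of $\Gamma$ at $x+1$ lies between $\log x$ and
$\log(x+1)$, so $0<h'(x)<1/x$. Since $\varphi(n-1,d)=\log b$, it follows
from~\eqref{means} that
\[
\varphi(N-1,\bar x)\le\log b-2\log\left(1-\frac sN\right)
\le\log b+\frac{3s}{N}.
\]
Consequently $\pi_N(\bx)/b^n\le2e^{3s}b^{-s}\le(6e^3\sqrt d)^s\le(9d)^{2s}$.
\end{proof}

\section{Enumeration: Summation over Permutations}\label{sum-sec}

We show that the sum in~\eqref{As} is dominated by its first term $A_2$,
which turns out to be asymptotic to
\begin{equation}\label{tau}
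\tau=\tau(n,d):=\left(2-\frac1d\right)\left(1-\frac1d\right)^{d-1}
\binom n2\binom{n-1}{d}^{-1}.
\end{equation}
Observe that $\tau=\Theta(n^2/B)$, and in particular $\tau=O(1/n)$. The terms
with $s\ge3$ are bounded in two different ways, according to the size of~$d$.

\subsection{Large degree}
Let $\sigma$ have support~$S$. Form a random $\sigma$-invariant set of pairs
by taking each $\sigma$-orbit of pairs meeting $S$ independently with
probability~$\lambda$, and let $Q_\sigma$ be the law of this set. We state a
pointwise bound, because it will be needed in Section~\ref{gen-sec}.

\begin{lemma}\label{large}
Assume that $d>100$. Set $w_2=n^8/B$ and $w_s=B^{-\max(3/2,\,s/6)}$ for
$s\ge3$. If $\sigma$ has a support $S$ of size $s\ge2$, and $H$ is a
$\sigma$-invariant set of pairs meeting~$S$, then
\begin{equation}\label{dominate}
\Pr(G_S=H)\le n^{-s}w_s\,Q_\sigma(H).
\end{equation}
In particular, $A_s\le w_s$.
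\end{lemma}

\begin{proof}
Note that $B\ge\binom{n-1}{101}\ge n^{100}$, that $(9d)^2\le21n^2$, and that
every $p_e$ is at least $1/n$. We may assume that each $v\in S$ has degree
$d$ in~$H$, so that
\begin{equation}\label{row}
\prod_{e\ni v}p_e=\frac bB\le\frac1B\qquad(v\in S).
\end{equation}
If $\ell(e)$ denotes the length of the $\sigma$-orbit of the pair $e$, then
\[
\rho:=\frac{P(H)}{Q_\sigma(H)}
=\prod_{e\cap S\ne\emptyset}p_e^{\,1-1/\ell(e)}.
\]
By Lemma~\ref{compare}, it suffices to prove that $(21n^3)^s\rho\le w_s$.

$(i)$~\emph{Supports of size $s\le9$.} Keep only the factors of $\rho$ in
which $e$ has exactly one end $v$ in~$S$. For these, $\ell(e)$ is the length
of the cycle of~$v$. By~\eqref{row}, the product of the $p_e$ over such pairs
at a given $v$ is at most $n^{s-1}/B$. So, if $\sigma$ has $t$ nontrivial
cycles,
\[
\rho\le\left(n^{s-1}/B\right)^{s-t}.
\]
For $s=2$, this gives $(21n^3)^s\rho\le441n^7/B\le w_2$. For $3\le s\le9$, we
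have $s-t\ge2$, whence $(21n^3)^s\rho\le21^9n^{43}B^{-2}\le B^{-3/2}=w_s$.

$(ii)$~\emph{Supports of size $s\ge10$.} A pair has at most two ends in $S$,
so \eqref{row} implies $P(H)\le B^{-s/2}$. The pairs meeting $S$ with
$\ell(e)=1$ are the 2-cycles of~$\sigma$, and there are at most $s/2$ of
them. Every other exponent in $\rho$ is at least $1/2$. Thus
\[
\rho\le\left(n^{s/2}P(H)\right)^{1/2}\le(n/B)^{s/4},
\]
and $(21n^3)^s\rho\le(21n^{13/4}B^{-1/4})^s\le B^{-s/6}=w_s$.

This proves~\eqref{dominate}. The bound on $A_s$ follows from~\eqref{sumH},
since $Q_\sigma$ is a probability distribution and at most $n^s$ permutations
have a support of size~$s$.
\end{proof}

\subsection{Bounded degree}
For fixed $d$, we count the pairs $(\sigma,H)$ directly, as is done
in~\cite{Bol,MW84}. We give the argument in full, since we need a bound that
is small compared to~$\tau$. Throughout the rest of the paper,
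\[
\beta=\frac{d-2}{2}.
\]
For fixed $d$, one has $\tau=\Theta(n^{-2\beta})$, and the letter $C$ stands
for constants that may depend on $d$ and change from line to line.

\begin{lemma}\label{bounded}
For fixed $d\ge3$ and all $s\ge2$,
\[
A_s\le C^s\left(\sqrt s/n\right)^{\beta s}\le\left(Cn^{-\beta/2}\right)^s.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{compare}, each term of~\eqref{sumH} is at most $C^sn^{-|H|}$.
Given $(\sigma,H)$, order the $t$ nontrivial cycles of $\sigma$ and mark a
root in each; there are at least $t!$ ways to do so. Let $\ell_j\ge2$ be the
length of the $j$th cycle, and let $i_j\le d$ be the number of neighbors
in~$S$ of its root. All vertices of that cycle have $i_j$ neighbors in $S$,
so
\[
|H|=\sum_{j=1}^t\ell_j\left(d-\frac{i_j}{2}\right).
\]
There are at most $C^s$ choices for $t$, the $\ell_j$ and the $i_j$. Fix one,
and put $I=\sum_j i_j\le dt$.

The ordered rooted cycles can be chosen in at most $n^s$ ways, and $H$ is
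then determined by the neighborhoods of the roots. The neighbors of the $j$th
root outside $S$ can be chosen in at most $n^{d-i_j}$ ways.

For the neighbors inside $S$, first choose the graph on $\{1,\dots,t\}$ that
records which distinct cycles are joined by an edge of~$H$. Every cycle
joined to the $j$th contains a neighbor of the $j$th root, so $j$ has degree
at most $i_j$ in this graph. The graph is thus encoded by a partial matching
on $I$ points, which leaves at most $2^II^{I/2}\le C^tt^{dt/2}$
possibilities. Next, every vertex of a cycle joined to the $j$th has a
neighbor in the $j$th cycle. So the $j$th cycle and the cycles joined to it
contain at most $(d+1)\ell_j$ vertices altogether, and the neighbors in $S$
of the $j$th root can be chosen in at most
$((d+1)\ell_j)^d\le C^{\ell_j}$ ways.

The contribution of the fixed parameters to $A_s$ is therefore at most
\[
C^s\,\frac{t^{dt/2}}{t!}\prod_{j=1}^tn^{\ell_j+d-i_j-\ell_j(d-i_j/2)}.
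\]
The $j$th exponent equals $-(d-2)-(\ell_j-2)(d-1-i_j/2)$. It is at most
$-\beta\ell_j$, because $d-1-i_j/2\ge\beta$. Finally, $t\le s/2$ gives
$t^{dt/2}/t!\le e^tt^{\beta t}\le e^ss^{\beta s/2}$.
\end{proof}

\subsection{Transpositions}
The transposition of $u$ and $v$ is an automorphism exactly when $u$ and $v$
are \emph{twins}, that is, have the same neighbors outside $\{u,v\}$. Twins
may be adjacent or not.

\begin{lemma}\label{twins}
One has $A_2\sim\tau$.
\end{lemma}

\begin{proof}
Fix $u\ne v$, and condition on whether $uv$ is an edge. The neighborhoods
$V,V'$ of $u,v$ among the other $n-2$ vertices then have size $k=d-1$ if it
is, and $k=d$ if it is not. The number of graphs with given $V,V'$ is
$g(\bx)$, where $x_w=d-\mathbf 1_V(w)-\mathbf 1_{V'}(w)$.

Apply Proposition~\ref{labeled} with $N=n-2$. The mean $\bar x$ does not
depend on $V,V'$. Also $\sum_w(x_w-\bar x)^2\le\sum_w(x_w-d)^2\le4d$, so that
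$\gamma/(\mu(1-\mu))=O(1/n)$. Hence, up to a factor $1+o(1)$ that is uniform
in $V,V'$, the number $g(\bx)$ is proportional to $\theta^{|V\cap V'|}$, with
\[
\theta=\frac{\binom{n-3}{d-2}\binom{n-3}{d}}{\binom{n-3}{d-1}^2}
=\left(1-\frac1d\right)\left(1-\frac1{n-1-d}\right).
\]
Let $X$ be the size of the intersection of two independent uniform
$k$-subsets of an $(n-2)$-set. The conditional probability that $V=V'$ is
then asymptotic to
\[
\binom{n-2}{k}^{-1}\frac{\theta^k}{\E\theta^X}.
\]

The variable $X$ is hypergeometric, with $0\le X\le d$, mean $k^2/(n-2)$, and
variance at most its mean. As $\log\theta=O(1/d)$, the variable
$X\log\theta$ is bounded and has variance $O(1/n)$. Thus
$\E\theta^X\sim\theta^{\E X}$. Moreover,
\begin{align*}
\log\frac{\theta^{k-\E X}}{(1-1/d)^k}
&=-\frac{k^2}{n-2}\log\left(1-\frac1d\right)
+\frac{k(n-2-k)}{n-2}\log\left(1-\frac1{n-1-d}\right)\\
&=\frac dn-\frac dn+O\left(\frac1n\right).
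\end{align*}
So the conditional probability is asymptotic to $(1-1/d)^k/\binom{n-2}{k}$.

By symmetry, $uv$ is an edge with probability~$\lambda$. Since
$\binom{n-2}{d-1}=\lambda B$ and $\binom{n-2}{d}=(1-\lambda)B$, we obtain
\[
\Pr(u,v\text{ are twins})\sim
\frac{(1-1/d)^{d-1}+(1-1/d)^d}{B}.
\]
Multiplication by $\binom n2$ gives~\eqref{tau}.
\end{proof}

\subsection{The asymptotics of $U(n,d)$}
For $d>100$, Lemma~\ref{large} bounds $\sum_{s\ge3}A_s$ by $O(B^{-3/2})$. For
each of the remaining values of $d$, Lemma~\ref{bounded} bounds it by
$O(n^{-3\beta})$: use the first inequality of the lemma for $s\le5$ and the
second for $s\ge6$. Hence, uniformly in $d$,
\begin{equation}\label{tail}
\sum_{s\ge3}A_s=O\left(\tau^{3/2}\right).
\end{equation}
Substituting \eqref{tail} and Lemma~\ref{twins} into \eqref{As}
and~\eqref{burnside}, and then using Proposition~\ref{labeled} and
complementation, we reach our main result.

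\begin{theorem}\label{thm1}
Let $n\to\infty$ with $dn$ even. Uniformly for $3\le d\le(n-1)/2$,
\[
U(n,d)=\frac{L(n,d)}{n!}\Big(1+(1+o(1))\,\tau(n,d)\Big),
\]
where $\tau(n,d)=O(1/n)$ is given by~\eqref{tau}. In particular, uniformly
for $3\le d\le n-4$ and with $\lambda=d/(n-1)$, the number of unlabeled
$d$-regular graphs on $n$ vertices satisfies
\[
U(n,d)\sim\frac{\sqrt2\,e^{1/4}}{n!}
\left(\lambda^\lambda(1-\lambda)^{1-\lambda}\right)^{\binom n2}
\binom{n-1}{d}^{n}.
\]
\end{theorem}

For cubic graphs, $\tau\sim20/(9n)$. Of this, $8/(9n)$ comes from non-adjacent
twins, which lie in a copy of $K_{2,3}$, and $4/(3n)$ comes from adjacent
twins, which lie in two triangles with a common edge. When $d\to\infty$, one
has $\tau\sim e^{-1}n^2/\binom{n-1}{d}$.

\section{Symmetric Graphs and Moments}\label{mom-sec}

The error term~\eqref{tail} is small enough to describe the exceptional
graphs. Call a graph \emph{symmetric} if it has a nontrivial automorphism,
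and \emph{singly symmetric} if its only nontrivial automorphism is a
transposition. Let $s(G)$ be the largest size of the support of an
automorphism of~$G$. The product of two distinct transpositions moves at
least three points, so $G$ is singly symmetric exactly when $s(G)=2$.

\begin{theorem}\label{thm2}
Uniformly for $3\le d\le(n-1)/2$, the proportion of symmetric graphs is
asymptotic to $\tau$ among labeled $d$-regular graphs on $n$ vertices, and to
$2\tau$ among unlabeled ones. In both cases, the graphs that are symmetric
but not singly symmetric form a proportion $O(\tau^{3/2})$ of all graphs.
\end{theorem}

\begin{proof}
Let $T$ count the transpositions in $\Aut G$, and let $Y$ count the
automorphisms that move at least three vertices. Multiplying one
transposition by each of the others shows that $T\le Y+1$. So, when
$s(G)\ge3$, we have $|\Aut G|=1+T+Y\le4Y$. By~\eqref{tail},
\begin{equation}\label{rest}
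\E\big[\,|\Aut G|\,;\ s(G)\ge3\,\big]=O(\tau^{3/2}).
\end{equation}
Since $A_2=\Pr(s(G)=2)+\E[\,T\,;\ s(G)\ge3\,]$, it follows that
$\Pr(s(G)=2)\sim\tau$. This proves the labeled statements. The unlabeled
proportion of any property $\mathcal P$ invariant under isomorphism is
$\E[\,|\Aut G|\,;\ \mathcal P\,]/\E|\Aut G|$, and the unlabeled statements
follow.
\end{proof}

We turn to the moments $\E|\Aut G|^\alpha$. For bounded degree, they are
sensitive to permutations of whole components. Let $\kappa=\kappa(G)$ be the
number of components of~$G$. We use the identity
$\binom d2-1=\beta(d+1)$ and the formula of Bender and Canfield~\cite{BC},
in the following form: for fixed $d$, and for $k>d$ with $dk$ even,
\begin{equation}\label{fixedd}
\frac{L(k,d)}{k!}=\Theta\left(k^{-1/2}a^k(k/e)^{\beta k}\right),
\qquad a=\frac{d^{d/2}}{d!}.
\end{equation}

\begin{lemma}\label{components}
For fixed $d\ge3$ and fixed $\eta$ with $1\le\eta<\binom d2$, one has
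$\E[(\kappa!)^\eta]=O(1)$.
\end{lemma}

\begin{proof}
Let $j\ge2$. Ordering the components and applying~\eqref{fixedd}, we get
\[
\Pr(\kappa=j)\le\frac{C^j}{j!}\sum\sqrt n\,
\prod_{i=1}^jk_i^{-1/2}\left(\frac{k_i}{n}\right)^{\beta k_i},
\]
where the sum is over $k_1+\dots+k_j=n$ with all $k_i\ge d+1$. A largest part
occupies one of $j$ positions, is determined by the other parts, and is at
least $n/j$. The other parts are at most $n/2$. Now
\[
\sum_{d+1\le k\le n/2}(k/n)^{\beta k}=O\left(n^{-\beta(d+1)}\right).
\]
Indeed, the terms with $k\le2(d+1)$ are of at most this order, those with
$2(d+1)<k\le\sqrt n$ are at most $n^{-\beta k/2}$, and the others are at most
$2^{-\beta k}$. Therefore
$\Pr(\kappa=j)\le(Cn^{-\beta(d+1)})^{j-1}/j!$. As $j!\le n^{j-1}$ for
$j\le n$, we conclude that
\[
\E[(\kappa!)^\eta]\le1+\sum_{j\ge2}
\left(Cn^{\eta-1-\beta(d+1)}\right)^{j-1}=1+o(1).\qedhere
\]
\end{proof}

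\begin{theorem}\label{thm3}
Fix a real number $\alpha$, and let $G$ be uniform in $\cR_{n,d}$.

$(i)$~Uniformly over the degrees $3\le d\le(n-1)/2$ such that
$\binom d2>\alpha$,
\[
\E|\Aut G|^\alpha=1+\big(2^\alpha-1+o(1)\big)\,\tau(n,d).
\]

$(ii)$~If $d\ge3$ and $\binom d2\le\alpha$, then
\[
\E|\Aut G|^\alpha\ge n^{-O(1)}\big((d-1)!\big)^{dn/2}\longrightarrow\infty.
\]
\end{theorem}

\begin{proof}
$(i)$~\emph{Below the threshold.} By Theorem~\ref{thm2}, it suffices to show
that
\begin{equation}\label{goal}
\sum_{s\ge3}\E\big[\,|\Aut G|^\alpha\,;\ s(G)=s\,\big]=o(\tau).
\end{equation}
For $\alpha\le1$ this follows from~\eqref{rest}, so assume that $\alpha>1$.
Note that $\Pr(s(G)=s)\le A_s$. Let $m$ be the number of vertices moved by
some automorphism of~$G$. Each of them is moved by at least half of the
automorphisms, so averaging gives $m\le2s(G)$.

Suppose first that $d>100\alpha$. Then $B\ge n^{100\alpha}$, and on the event
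$s(G)=s$ we have $|\Aut G|^\alpha\le n^{2\alpha s}\le B^{s/50}$. By
Lemma~\ref{large}, the sum in~\eqref{goal} is at most
$\sum_{s\ge3}B^{s/50}w_s=o(1/B)$.

Finitely many degrees remain, so let $d$ be fixed. Consider a component whose
own automorphisms move $m'$ vertices in total. Order its vertices so that
each one after the first has an earlier neighbor. An automorphism of the
component has at most $\max(1,m')\le2^{m'}$ possible images for the first
vertex, and then at most $d$ for each later vertex that can be moved. So the
component has at most $(2d)^{m'}$ automorphisms, and consequently
\[
|\Aut G|\le\kappa!\,(2d)^m.
\]
Choose $\eta$ with $\alpha<\eta<\binom d2$. By H\"older's inequality and
Lemmas~\ref{bounded} and~\ref{components}, the term of index $s$
in~\eqref{goal} is at most
\[
(2d)^{2\alpha s}\,\E[(\kappa!)^\eta]^{\alpha/\eta}\,A_s^{1-\alpha/\eta}
\le n^{-cs},
\]
for some $c>0$ that depends only on $d$ and~$\alpha$. The terms with
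$s\ge3\beta/c$ thus add up to $O(n^{-3\beta})$. In the other terms,
$|\Aut G|\le(2s)!$ is bounded, and \eqref{tail} applies. This
proves~\eqref{goal}.

$(ii)$~\emph{At and above the threshold.} Write $n=j(d+1)+k$ with
$d+1\le k\le2d+1$. Then $dk$ is even, so there is a $d$-regular graph on $k$
vertices. Let $F$ be its disjoint union with $j$ copies of $K_{d+1}$. By
Stirling's formula,
\[
|\Aut F|\ge j!\,\big((d+1)!\big)^j\ge n^{-O(1)}\,(d!\,n/e)^{n/(d+1)}.
\]
The labelings of $F$ contribute $(n!/L)\,|\Aut F|^{\alpha-1}$ to the moment.
Since $\alpha-1\ge\beta(d+1)$, formula~\eqref{fixedd} shows that this is at
least
\[
n^{-O(1)}\left((d!)^\beta/a\right)^n=n^{-O(1)}\big((d-1)!\big)^{dn/2}.
\qedhere
\]
\end{proof}

Several exponents have a direct meaning. The moment of order $\alpha$ over
\emph{unlabeled} graphs is $\E|\Aut G|^{\alpha+1}/\E|\Aut G|$. Thus the number
of automorphisms of a random unlabeled cubic graph has a mean that tends
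to~$1$ and a variance that grows at least exponentially.

The exponent $\alpha=-1$ gives the probability that two independent uniform
graphs of $\cR_{n,d}$ are isomorphic. Summing the squared probabilities of
the isomorphism classes, as B\'ona and Flajolet do for trees
\cite[Lemma~2]{BF}, we find that this probability equals
\[
\frac{n!}{L}\,\E|\Aut G|^{-1}
=\frac{n!}{L}\Big(1-\big(\tfrac12+o(1)\big)\tau\Big).
\]

\section{Uniform Random Generation}\label{gen-sec}

By Theorem~\ref{thm1}, erasing the labels of a uniform graph of $\cR_{n,d}$
produces an unlabeled graph whose law is close to uniform. We now remove the
error altogether.

Every isomorphism class accounts for exactly $n!$ pairs $(\sigma,G)$ with
$\sigma\in\Aut G$, so it is enough to draw such a pair uniformly. This
principle is due to Dixon and Wilf~\cite{DW}. Wormald~\cite{Wor} combined it
with rejection, and obtained an expected polynomial-time generator of
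unlabeled regular graphs for each fixed degree $d\ge3$. We follow the same
scheme for unbounded degree. What makes it work here is that a pair with
$\sigma\ne\mathrm{id}$ is needed with probability only about $1/B$, while
exact counting takes time about~$B$, up to polynomial factors.

\begin{lemma}\label{exact}
Given a set $S$ of vertices and a set $H$ of pairs meeting $S$, the number of
graphs $G\in\cR_{n,d}$ with $G_S=H$ can be computed in time $n^{O(1)}B$. If it
is nonzero, one of these graphs can be drawn uniformly in expected time
$n^{O(1)}B$.
\end{lemma}

\begin{proof}
Say that a sequence has \emph{level} $j$ if it has length $n-j$ and its
entries are integers between $d-q$ and $d$, where $q=\min(j,d)$. The required
number is either plainly zero or equal to $g(\bx)$, for a residual sequence
$\bx$ of level~$|S|$. Up to the order of the entries, the number of sequences
of level $j$ is
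\[
\binom{n-j+q}{q}\le\binom nd\le2B.
\]

To compute $g$ at level $j$, select a vertex $v$ and examine the other
vertices in nondecreasing order of their entries. For each one, decide
whether it is adjacent to~$v$; if it is, its entry must be positive and is
lowered by one. Record as the current state the multiset of entries of the
vertices other than $v$, the number of vertices examined, and the number of
neighbors that $v$ still needs. The unexamined vertices carry the largest
entries, so the number of ways to finish the graph depends only on the state.
The multiset always has level $j+1$. When all vertices have been examined and
$v$ needs no more neighbors, we continue with a new vertex.

There are $O(n^3B)$ states in all. The count attached to a nonterminal state
is a sum of at most two counts attached to later states, and has $O(n^2)$
bits. This proves the first claim. For the second, make the successive
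decisions with probabilities proportional to the counts.
\end{proof}

We also need exactly uniform \emph{labeled} graphs. Cooper, Dyer and
Greenhill~\cite{CDG} proved that, for every $d$, the switch chain on
$\cR_{n,d}$ is within total variation distance $\varepsilon$ of the uniform
law after a number of steps polynomial in $n$ and $\log(1/\varepsilon)$. A
standard correction makes the output exact. Take $\delta=2^{-n^2}$ and
$\varepsilon=\delta^2$, and let $\nu$ be the resulting law of the chain,
started at a fixed graph. Then $\nu(G)\le(1+\delta)/L$ for all $G$, so the
uniform law equals $(1-\delta)\nu+\delta\nu'$ for some probability
distribution~$\nu'$. With probability $1-\delta$, run the chain. Otherwise,
compute $\nu'$ from the transition matrix in time $2^{n^2}n^{O(1)}$, and draw
from it. The expected time is polynomial in~$n$.

\begin{theorem}\label{thm4}
There is an algorithm that, given $n$ and $d$ with $100<d\le(n-1)/2$ and $dn$
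even, returns an exactly uniform unlabeled $d$-regular graph on $n$ vertices.
Its expected running time is bounded by a polynomial in $n$ that does not
depend on~$d$.
\end{theorem}

\begin{proof}
Bounded values of $n$ are handled by exhaustive listing. Set $p=n^9/B\le1$,
and let $D_s\le n^s$ be the number of permutations whose support has
size~$s$. Repeat the following round until it returns a pair.
\begin{itemize}
\item[$(i)$] With probability $1/(1+p)$, draw $G$ uniformly from $\cR_{n,d}$
and return $(\mathrm{id},G)$.
\item[$(ii)$] Otherwise, draw $s$ uniformly from $\{1,\dots,n\}$, and abandon
the round if $s=1$. Draw a uniform permutation $\sigma$ with a support $S$ of
size~$s$, and then draw $H$ from~$Q_\sigma$. With probability
\begin{equation}\label{accept}
\frac{nD_s\,\Pr(G_S=H)}{p\,Q_\sigma(H)},
\end{equation}
draw a uniform $G\in\cR_{n,d}$ with $G_S=H$ and return $(\sigma,G)$.
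Otherwise, abandon the round.
\end{itemize}

Since $w_s\le n^8/B$ for all $s\ge2$, Lemma~\ref{large} shows that
\eqref{accept} is at most~$1$. A pair $(\sigma,G)$ with
$\mathrm{id}\ne\sigma\in\Aut G$ is returned in a given round with probability
\[
\frac{p}{1+p}\cdot\frac{Q_\sigma(H)}{nD_s}\cdot
\frac{nD_s\Pr(G_S=H)}{p\,Q_\sigma(H)}\cdot\frac1{L\Pr(G_S=H)}
=\frac1{(1+p)L}.
\]
The same value holds for $\sigma=\mathrm{id}$, and no other pairs are
returned. So the isomorphism class of the output is uniform.

Each round succeeds with probability at least $1/2$. Step~$(ii)$ is entered
with probability at most $n^9/B$. Its expected cost is $n^{O(1)}B$ by
Lemma~\ref{exact}, which also supplies $L$ on taking $S=\emptyset$. All the
probabilities involved are rational numbers of polynomial bit length, and can
be realized with fair random bits. The expected total time is therefore
polynomial in~$n$.
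\end{proof}

Together with complementation and Wormald's generator for fixed degrees,
Theorem~\ref{thm4} covers the whole range $3\le d\le n-4$. Throughout that
range, then, the unlabeled model differs from the labeled one, to first
order, only by the occasional pair of twins. Larger symmetries take over only
in the moments of order $\binom d2$ and above.

\end{document}
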